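# Masur–Veech volumes with any number of poles and the (3,2) minimal model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Masur–Veech volume of the space of quadratic differentials of genus $g$ with $n$ simple poles is understood when one of $g,n$ is extremely large compared with the other. We give its complete asymptotic expansion as $g\to\infty$, uniformly in $n\ge0$. We do the same for the area Siegel–Veech constant and the sum of the Lyapunov exponents. It follows that the known large genus formula for the volume holds exactly when $n=o(g^{2/3})$, and the one for the Siegel–Veech constant exactly when $n=o(g^{1/2})$. We also prove the all-order expansions at fixed $n$ conjectured by Yang, Zagier and Zhang. The proof starts at the critical point of the generating function, where the (3,2) minimal model appears, and propagates its asymptotics to every density of poles.

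## 1 Introduction

Masur and Veech showed in 1982 that moduli spaces of flat surfaces of fixed area have finite volume. For the space $\mathcal Q_{g,n}$ of quadratic differentials of genus $g$ with $n$ simple poles, this volume governs the counting of square-tiled surfaces and of simple closed geodesics [DGZZ]. Two dynamical invariants come with it: the area Siegel–Veech constant $c_{\rm area}$, and the sum $L^+$ of the nonnegative Lyapunov exponents of the Hodge bundle.

Two limits have been studied. For fixed $g$ and large $n$, the asymptotics were conjectured in [ABC+] and proved by Chen, Möller and Sauvaget [CMS]. Rafi and Zorich [RZ] have since treated a further family of strata with many poles. In the opposite limit, it was predicted in [DGZZ, ADGZZ] that
$$\operatorname{Vol}\mathcal Q_{g,n}\sim V^0_{g,n}:=\frac4\pi\Big(\frac83\Big)^{4g-4}\Big(\frac{16}3\Big)^n,\qquad c_{\rm area}\to\frac14 \tag{1.1}$$
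for $n\le\log g$. Aggarwal [Ag] proved the first formula for $20n\le\log g$ and the second for fixed $n$. Yang, Zagier and Zhang [YZZ] conjectured that for fixed $n$ both extend to full expansions in $1/g$, with coefficients in $\mathbb Q[\pi^2][n]$.

Asymptotics uniform in $n$ were recently found for Weil–Petersson volumes [WLQ+] and for primitive $\psi$-class intersection numbers [GYZ]. To our knowledge, none were known for Masur–Veech volumes when $n$ is comparable to $g$. Our aim is to cover all $n$ by one formula.

Put $N=2g-2$ and $\nu=n/N$. For $0<\theta\le\pi/2$ let
$$T=1-\theta\cot\theta,\qquad A=\frac{\theta^3}3-\theta\,T(1-T). \tag{1.2}$$
Determine $\theta$, and then $\Delta$, by
$$\nu=\frac{\theta(1-T^2)}{A},\qquad \Delta=1+\nu-\frac{1-T^2}{2T(\theta^2-T+T^2)} . \tag{1.3}$$
As $\nu$ goes from $0$ to $\infty$, $T$ decreases from $1$ to $0$. We write $F\simeq G$ if there are functions $f_j$, analytic on $[0,1]$, such that for every $M$
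$$F/G=1+\sum_{0<j<M}f_j(T)N^{-j}+O(N^{-M})\qquad\text{as }g\to\infty,\text{ uniformly in }n\ge0 .$$

**Theorem 1.** *We have*
$$\operatorname{Vol}\mathcal Q_{g,n}\simeq\frac{2}{\pi\theta}\sqrt{\frac{2A(2+\nu)(3+2\nu)}{(\theta-\sin\theta\cos\theta)\,\Delta}}\left(\frac{2\pi^3(2+\nu)^2}{A(3+2\nu)^3}\right)^{N}\left(\frac{2\pi^2\theta(2+\nu)}{A(3+2\nu)^2}\right)^{n}, \tag{1.4}$$
$$L^+\simeq\frac1{18}\Big(5g-5-\frac{2nT^2}{1+T}\Big). \tag{1.5}$$
*There are functions $s_j$, analytic on $[0,1]$ and with $s_0(1)=1/4$, such that for every $M$, uniformly in $n$,*
$$c_{\rm area}=\frac n{6\pi^2}\,\frac{(1-T)(1+2T)}{1+T}+\sum_{0\le j<M}s_j(T)N^{-j}+O(N^{-M}). \tag{1.6}$$

**Corollary 2.** *Let $g\to\infty$ and $s\in[0,\infty]$.*

1. *If $n^3/g^2\to s$, then $\operatorname{Vol}\mathcal Q_{g,n}/V^0_{g,n}\to\exp(-\pi^2s/3456)$.*
2. *If $n^2/g\to s$, then $c_{\rm area}\to\frac14+\frac s{192}$.*
3. *If $n/g\to\infty$, then $L^+\sim\frac{\sqrt{10}}7\,g^{3/2}n^{-1/2}$.*

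**Corollary 3** (conjectured in [YZZ]). *For fixed $n$, both $\operatorname{Vol}\mathcal Q_{g,n}/V^0_{g,n}$ and $c_{\rm area}$ have asymptotic expansions in powers of $1/g$. Their coefficients are polynomials in $n$ over $\mathbb Q[\pi^2]$.*

The strategy comes from the study of large planar Strebel graphs by Charbonnier, Eynard and David [CED]. They sum over the number of identical faces, which shifts the times of the KdV tau function. They find the (3,2) minimal model at the critical point of the resulting family, and extract large size asymptotics from it. Here the poles play the role of the faces. That Painlevé I, the equation of the (3,2) model, governs $\mathcal Q_{g,n}$ at fixed genus is known from [CMS, YZZ]. The new step is to use the critical point as an *initial condition* for the large genus problem.

We also borrow the instanton ansatz for large orders (see [MSW]) and the calculus of factorially divergent series [Be, Bo]. Checking a guessed solution of a positive recursion in two indices is the approach of [EFLW], where it is carried out with random walks.

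Section 2 defines the observables and their generating functions. Section 3 studies the function $A$. Section 4 treats the critical point and the propagation away from it, and contains the main estimate. Section 5 derives the large genus limits. Two computations are left to the appendices.

## 2 Quadratic differentials with simple poles

### 2.1 General definitions and observables

Volumes are normalized as in [Ag], so that $\operatorname{Vol}\mathcal Q_{2,0}=\pi^6/15$. We use Witten's notation $\tau_d$ for $\psi$-classes, and write $\lambda_k$ for the Hodge classes. Set
$$\langle\!\langle\,\cdots\rangle\!\rangle_g=\sum_{m\ge0}\frac{\langle\,\cdots\tau_2^m\rangle_g}{m!},\qquad a_{g,n}=\sum_{k=0}^g\langle\!\langle\lambda_k\tau_0^n\rangle\!\rangle_g,\qquad \mathcal H_g(x)=\sum_na_{g,n}\frac{x^n}{n!}.$$
For $g\ge2$, the three observables are given by
$$\operatorname{Vol}\mathcal Q_{g,n}=2^{N+3}\pi^{3N+2n}\frac{(2N+n)!}{(3N+2n-1)!}\,a_{g,n}, \tag{2.1}$$
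$$4\pi^2c_{\rm area}\,a_{g,n}=\partial_x^n\Big(\mathcal H''_{g-1}+\sum_{h=0}^g\mathcal H_h'\mathcal H_{g-h}'\Big)\Big|_{x=0}, \tag{2.2}$$
$$L^+=\frac{5g-5-n}{18}+\frac{\pi^2}3c_{\rm area}. \tag{2.3}$$
Formula (2.1) is from [CMS]. Formula (2.2) is Goujard's [Go], rewritten by means of (2.1). Formula (2.3) is from [EKZ].

### 2.2 Generating functions

Let $T=\sqrt{1-2x}$ and $D=T\partial_T$. The string and dilaton equations give $\mathcal H_0'=\frac16-\frac{T^2}2+\frac{T^3}3$ and
$$\mathcal H_g=T^{5-5g}H_g\quad(g\ge2),\qquad \mathcal H_g'=T^{3-5g}K_g,\quad \mathcal H_g''=T^{1-5g}P_g\quad(g\ge1); \tag{2.4}$$
see [YZZ]. Here $H_g,K_g,P_g$ are polynomials in $T$ of degree at most $g$, and
$$K_g=(5g-5-D)H_g,\qquad P_g=(5g-3-D)K_g=\sum_kc_{g,k}T^k,\qquad c_{g,k}=\langle\!\langle\lambda_k\tau_0^2\rangle\!\rangle_g .$$
The critical point is $T=0$.

Put $U_g=\frac1{12}(5g-4-D)(5g-6-D)$. Kazarian's recursion [Kaz] states that $P_1=\frac1{12}+\frac T{24}$ and, for $g\ge2$,
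$$(5g-2-D)\Big(P_g-U_gP_{g-1}-\frac12\sum_{h=1}^{g-1}P_hP_{g-h}\Big)=T(g-D)P_g. \tag{2.5}$$
In terms of $u=\sum_{g\ge0}\epsilon^{2g}\mathcal H_g''$, it reads
$$2\epsilon u_\epsilon=\frac{\epsilon^2}{12}u_{xxx}+(u-2x)u_x+u. \tag{2.6}$$
In Appendix B only, we also use the following equation of [YZZ]:
$$2\cos(\epsilon\partial_x/2)\,u-(\mathsf Su)^2=2x,\qquad \mathsf S=\frac{\sin(\epsilon\partial_x/2)}{\epsilon\partial_x/2}. \tag{2.7}$$

## 3 The instanton action

Through (1.2) we regard $\theta$ and $A$ as functions of $T$, hence of $x$. Differentiation gives
$$T_\theta=\frac{\theta^2-T+T^2}{\theta}=\frac{\theta-\sin\theta\cos\theta}{\sin^2\theta},\qquad A_T=2\theta T,\qquad A_x=-2\theta. \tag{3.1}$$
Define
$$\alpha=A\,T^{-5/2},\qquad \kappa=-2D\log\alpha=5-\frac{4\theta T^2}A .$$

**Lemma 4.** *On the disc $\mathbb D=\{|T|<52/51\}$, the function $\theta^2$ is holomorphic and injective, and $\alpha$ and $5-\kappa$ are holomorphic without zeros. We have $\alpha(0)^2=48/25$ and $\kappa=T/7+O(T^2)$. On $[0,52/51)$ the function $\kappa$ is nondecreasing and smaller than $1$. Finally,*
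$$|\alpha(T)|\ge\alpha(|T|)\qquad(T\in\mathbb D).$$

The proof is in Appendix A.

Since $5-\kappa-T(1-\kappa)=4T\theta^3/(3A)$, we have the identity
$$\sigma(T,\kappa(T))=\alpha(T)^{-2},\qquad\text{where}\quad \sigma(r,y)=\frac{(5-y)^3}{48\,(5-y-r(1-y))}. \tag{3.2}$$

Let $f(x)=-\log A$ for $0\le x<1/2$. Then $f'=2\theta/A$, and (1.3) becomes
$$xf'(x)=\nu,\qquad \Delta=1+xf''/f'. \tag{3.3}$$
The series of $T$ in $\theta^2$ has positive coefficients, so $\theta T_\theta\ge2T$. Also $\kappa<1$ means $A<\theta T^2$. Hence $\Delta\ge1+\frac34\nu$. In particular $xf'$ increases from $0$ to $\infty$, and (1.3) has a unique solution.

## 4 The critical point and its neighbourhood

### 4.1 The (3,2) model

Write $\Gamma_g=\Gamma(2g-\frac12)$. At $T=0$, equation (2.5) is the recursion for the formal solution of Painlevé I. Its large orders are known [Kap, GIKM]:
$$c_{g,0}\sim\sqrt{\frac6{5\pi^3}}\;\alpha(0)^{-2g}\,\Gamma_g\,\Big(1+\sum_{j\ge1}\frac{\mathrm{const}_j}{g^{j}}\Big). \tag{4.1}$$

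For $1\le h\le g/2$, Stirling's formula gives $\Gamma_h\Gamma_{g-h}/\Gamma_g\le C\,(2h/(eg))^{2h}$. Therefore, for each fixed $J\ge1$,
$$\sum_{J\le h\le g/2}2^h\,\frac{\Gamma_h\Gamma_{g-h}}{\Gamma_g}=O(g^{-2J}). \tag{4.2}$$

Let $\mathcal A$ be the set of Laurent series $\sum y_g\hbar^g$ such that $\alpha(0)^{2g}y_g/\Gamma_g$ has an asymptotic expansion in $\mathbb C((1/g))$. By (4.2), $\mathcal A$ is a ring: to any given order, only boundedly many terms at the two ends of a convolution contribute.

**Lemma 5.** *For every $k$, the series $\sum_gc_{g,k}\hbar^g$ lies in $\mathcal A$.*

*Proof.* At the times $t_0=x$, $t_2=1$, all others being zero, the Witten–Kontsevich solution of KdV is $1-T+\sum_{g\ge1} c_{g,0}\hbar^gT^{1-5g}$. By (4.1), all its $x$-derivatives at $x=0$ lie in $\mathcal A$. By Kontsevich's theorem [Ko], each series $\sum_g\hbar^g\langle\!\langle\tau_0\tau_{d_1}\cdots\tau_{d_m}\rangle\!\rangle_g$ with $m\ge1$ is a polynomial in $\hbar$ and these derivatives.

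For $g\ge2$, the string and dilaton equations give
$$\Big(5g-5+2m-\sum d_i\Big)\langle\!\langle\tau_{d_1}\cdots\tau_{d_m}\rangle\!\rangle_g=\langle\!\langle\tau_0\tau_{d_1}\cdots\tau_{d_m}\rangle\!\rangle_g-\sum_i\langle\!\langle\cdots\tau_{d_i-1}\cdots\rangle\!\rangle_g .$$
By induction on $\sum d_i$, all the series $\sum_g\hbar^g\langle\!\langle\tau_{d_1}\cdots\tau_{d_m}\rangle\!\rangle_g$ lie in $\mathcal A$.

By Mumford's formula [FP], inserting $\mathrm{ch}_{2l-1}$ of the Hodge bundle acts on the partition function as a constant times
$$\partial_{t_{2l}}-\sum_it_i\partial_{t_{i+2l-1}}+\frac\hbar2\sum_{i=0}^{2l-2}(-1)^i\partial_{t_i}\partial_{t_{2l-2-i}} .$$
The class $\lambda_k$ is a polynomial in these Chern characters, independent of $g$. Thus $\sum c_{g,k}\hbar^g$ is a polynomial in $\hbar^{\pm1}$ and finitely many of the preceding series. ∎

### 4.2 The one-instanton series

From now on $\hbar=\epsilon^2T^{-5}$. By Lemma 5, $u=1-T+T\sum_{g\ge1}\hbar^gP_g$ lies in $\mathcal A[[T]]$.

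Let $F=\sum\hbar^gF_g(T)\in\mathcal A((T))$. The Taylor coefficients of $(\alpha/\alpha(0))^{2g}$ are polynomials in $g$. So, coefficient by coefficient in $T$, there is an expansion
$$\alpha^{2g}F_g\sim\sum_{j\in\mathbb Z}\phi_j(T)\,\Gamma(2g-j-\tfrac12),$$
in which each power of $T$ involves finitely many negative $j$. Define
$$\delta F=\sum_j\phi_j\,e_j,\qquad e_j=(\epsilon/A)^{j+1/2}e^{-A/\epsilon}.$$
Thus $e_j$ stands for the sequence $A^{-2g}\Gamma(2g-j-\frac12)$ of coefficients of $\epsilon^{2g}$. The rules
$$\hbar\,e_j=\alpha^2e_{j+2},\qquad \epsilon\partial_\epsilon e_j=e_{j-1}+(j+\tfrac12)e_j,\qquad T^2\partial_xe_j=\tfrac{5-\kappa}2\,\epsilon\partial_\epsilon e_j \tag{4.3}$$
hold exactly, both for the functions and for these sequences. Hence $\delta$ commutes with $\partial_x$ and $\epsilon\partial_\epsilon$. By (4.2) it is a derivation, and it kills $T$ and $\epsilon^2$. This is the asymptotic derivation of [Bo].

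Write $W=\delta u=T\sum_jb_je_j$, with $b_j\in\mathbb C[[T]]$. Applying $\delta$ to (2.6) gives
$$\mathbb LW:=2\epsilon W_\epsilon-\frac{\epsilon^2}{12}W_{xxx}-(u-2x)W_x-(u_x+1)W=0. \tag{4.4}$$

**Proposition 6.** *The series $b_j$ vanish for $j<0$ and converge on $\mathbb D$ for $j\ge0$. Moreover*
$$b_0=\frac{\theta}{\pi^{3/2}\,T}\sqrt{\frac A{\theta-\sin\theta\cos\theta}} .$$

*Proof.* Apply $T\mathbb L$ to $B(x)\epsilon^{j+1/2}e^{-A/\epsilon}$. The term of order $\epsilon^{j-1/2}$ is proportional to $2A-\frac23\theta^3+2\theta T(1-T)=0$. By (3.1), the term of order $\epsilon^{j+1/2}$ has coefficient
$$\theta B_\theta+\big(2jT-1+\theta/T_\theta\big)B. \tag{4.5}$$
Take $B=TA^{-j-1/2}b$. By (4.3),
$$T\mathbb L(Tb\,e_j)=T\sum_{i\ge0}(\mathcal D_{j,i}b)\,e_{j+i},$$
where the $\mathcal D_{j,i}$ are polynomials in $D$ with coefficients holomorphic on $\mathbb D$. By (4.5), $\mathcal D_{j,0}=\theta\partial_\theta+w_j(T)$ with $w_j(0)=-5j$. By Lemma 4, $\theta\partial_\theta$ is $D$ times a holomorphic function without zeros, equal to $2$ at $T=0$.

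Work modulo a power of $T$, and let $T^k$ be the lowest monomial of the first nonzero $b_j$. Then (4.4) forces $2k=5j$, so $j\ge0$.

Each $b_j$ now solves
$$\mathcal D_{j,0}b_j=-\sum_{0\le l<j}\mathcal D_{l,j-l}b_l.$$
This is a first order linear equation whose only singular point in $\mathbb D$ is a regular one at $0$. Its right side is holomorphic by induction. Every formal power series solution therefore converges on $\mathbb D$.

For $j=0$, (3.1) shows that (4.5) vanishes for $B=\theta(\theta-\sin\theta\cos\theta)^{-1/2}$. The constant factor is fixed by (4.1). ∎

### 4.3 Away from the critical point

So far the $b_j$ describe only the individual Taylor coefficients of $P_g$. We now show that they describe $P_g$ itself.

**Proposition 7.** *For every $M$, locally uniformly on $\mathbb D$,*
$$P_g(T)=\alpha(T)^{-2g}\sum_{0\le j<M}b_j(T)\,\Gamma(2g-j-\tfrac12)+O\big(g^{-M}\,\Gamma_g\,\alpha(|T|)^{-2g}\big).$$

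*Proof.* Fix $0<r_0<r_1<52/51$. For $0\le r\le r_0$ and $F=\sum F_kT^k$, put
$$\|F\|_{g,r}=\frac{\alpha(r)^{2g}}{\Gamma_g}\sum_k|F_k|\,r^k .$$
Then $\|FG\|_{g,r}\le\frac{\Gamma_h\Gamma_{g-h}}{\Gamma_g}\|F\|_{h,r}\|G\|_{g-h,r}$. All estimates below are uniform in $r$.

**Step 0: Cauchy bounds.** Suppose $|F(T)|\le\Gamma_g\,\alpha(|T|)^{-2g}$ on $|T|\le r_1$. For $1\le\lambda\le r_1/r_0$, Cauchy's inequality on $|T|=\lambda r$ bounds the $k$-th term of $\|F\|_{g,r}$ by $\lambda^{g\kappa(r_1)-k}$. Take $\lambda=1$ for $k\le g$ and $\lambda=r_1/r_0$ for $k>g$. Since $\kappa(r_1)<1$, the terms with $k>g$ are exponentially small in total, even when weighted by a power of $k$. In particular $\|F\|_{g,r}=O(g)$.

**Step 1: one step of the recursion.** On polynomials of degree at most $g$, define
$$R_gT^k=\sum_{l=k}^gp_{k+1}\cdots p_l\,T^l,\qquad p_l=\frac{g-l+1}{5g-l-2}.$$
Then (2.5) reads
$$P_g=R_g\Big(U_gP_{g-1}+\frac12\sum_{h=1}^{g-1}P_hP_{g-h}\Big). \tag{4.6}$$
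The $p_l$ decrease and $p_1\le2/7$. So $R_g$ has norm at most $3$, and
$$0\le(R_gU_gT^k)(r)\le\frac{(5g-k)^2}{12}\,\frac{r^k}{1-rp_{k+1}}\le\Big(1+\frac Cg\Big)4g^2\,\sigma(r,k/g)\,r^k .$$
For $0\le y\le1$ we have
$$\partial_y^2\log\sigma=-\frac3{(5-y)^2}+\frac{(1-r)^2}{(4+(1-r)(1-y))^2}<0,\qquad \frac13\le-\partial_y\log\sigma\le1 .$$
Let $v$ be the value of $-\partial_y\log\sigma$ at $y=\kappa(r)$, and put $r'=re^{-v/g}$. Concavity and (3.2) give
$$\sigma(r,k/g)\,r^k\le\alpha(r)^{-2}e^{v\kappa(r)}\,r'^{\,k}.$$
By the definition of $\kappa$, we have $e^{v\kappa(r)}=(\alpha(r')/\alpha(r))^{2g-2}(1+O(1/g))$. Also $\Gamma_g=4g^2\Gamma_{g-1}(1+O(1/g))$. Hence there is a constant $C_1$ such that, for $\deg F\le g-1$,
$$\|R_gU_gF\|_{g,r}\le\Big(1+\frac{C_1}g\Big)\|F\|_{g-1,r'},\qquad re^{-1/g}\le r'\le re^{-1/(3g)}. \tag{4.7}$$
Lowering the genus thus moves the radius towards the critical point.

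**Step 2: a polynomial bound.** Let $\mu_g=\sup_r\|P_g\|_{g,r}$. By (4.6) and (4.7),
$$\mu_g\le\Big(1+\frac{C_1}g\Big)\mu_{g-1}+3\sum_{1\le h\le g/2}\frac{\Gamma_h\Gamma_{g-h}}{\Gamma_g}\mu_h\mu_{g-h}.$$
Comparison with the Catalan recursion shows that $\ell=\limsup\mu_g^{1/g}$ is finite. For any $\lambda>\ell/2$, the numbers $y_g=\mu_g\lambda^{-g}$ are $O(2^g)$, so (4.2) gives
$$y_g\le\big(\lambda^{-1}+O(1/g)\big)\max_{h<g}y_h .$$
If $\ell>1$, we can choose such a $\lambda$ with $1<\lambda<\ell$. Then $y_g$ is bounded, a contradiction. So $\ell\le1$. Taking $\lambda=1$ now gives $\mu_g=O(g^{C_0})$ for some integer $C_0\ge1$.

**Step 3: the equation for the error.** Fix a large $J$, and set
$$S_g=\alpha^{-2g}\sum_{0\le j<J}b_j\,\Gamma(2g-j-\tfrac12).$$
In $T\mathbb LW=0$, keep only the terms of $W$ with $j<J$ and the terms of $u$ of genus at most $J$. What is left over is a finite combination of the $Te_j$ with $j\ge J$, with holomorphic coefficients. Translating by (4.3) and using Lemma 4, we get
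$$(5g-2-D)\Big(S_g-U_gS_{g-1}-\sum_{h=1}^JP_hS_{g-h}\Big)-T(g-D)S_g=O\big(g^{-J}\Gamma_g\,\alpha(|T|)^{-2g}\big).$$

Let $E_g$ be $P_g$ minus the part of $S_g$ of degree at most $g$. By Step 0, truncating the $S_g$ costs an exponentially small error. By Step 2 and (4.2), the terms $J<h<g-J$ of (4.6) have total norm $O(g^{C_0-2J})$. Subtracting the last display from (2.5), we obtain
$$E_g=R_g\Big(U_gE_{g-1}+\sum_{h=1}^JP_hE_{g-h}+\rho_g\Big),\qquad\|\rho_g\|_{g,r}=O(g^{C_0-J}).$$
Thus $\varepsilon_g(r)=\|E_g\|_{g,r}$ satisfies
$$\varepsilon_g(r)\le\Big(1+\frac{C_1}g\Big)\varepsilon_{g-1}(r')+O(g^{-2})\sum_{h=1}^J\varepsilon_{g-h}(r)+O(g^{C_0-J}). \tag{4.8}$$
The implied constants depend on $J$, but $C_0$ and $C_1$ do not.

**Step 4: close to the critical point.** Suppose $r\le2g^{-2}$. By the definition of the $b_j$, for each fixed $k$ the coefficient of $T^k$ in $E_g$ is $O(g^{k-J}\Gamma_g\,\alpha(0)^{-2g})$. The terms with $k\ge J+C_0$ contribute at most $C(gr)^{J+C_0}\varepsilon_g(1/g)$ to $\varepsilon_g(r)$. By Steps 0 and 2, $\varepsilon_g(1/g)=O(g^{C_0})$. Therefore
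$$\varepsilon_g(r)=O(g^{-J})\qquad(r\le2g^{-2}). \tag{4.9}$$

**Step 5: propagation.** Given $M$, put $d=3(M+C_1+2)$ and choose $J\ge C_0+M+2d+1$. We claim that, for some constant $B$,
$$\varepsilon_g(r)\le B\,g^{-M}\max(r,g^{-2})^d .$$
For large $B$ this holds when $r\le2g^{-2}$, by (4.9). It also holds for $g$ below any fixed $g_0$.

Let $g\ge g_0$ and $r>2g^{-2}$, with $g_0$ large and independent of $B$. Then $r$ and $r'$ exceed $(g-J)^{-2}$. By (4.8) and induction on $g$,
$$\varepsilon_g(r)\le Bg^{-M}r^d\Big(1+\frac{C_1+M-d/3}g+O(g^{-2})\Big)+O(g^{-M-1}r^d).$$
The bracket is at most $1-1/g$, and the last implied constant does not depend on $B$. This proves the claim for large $B$.

Hence $\varepsilon_g(r)=O(g^{-M})$. Take $r=|T|$. The tail of $S_g$ is negligible by Step 0, and the terms $M\le j<J$ are absorbed in the error by Lemma 4. ∎

## 5 Large genus limits

### 5.1 Generating functions of the observables

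We say that polynomials $F_g$ of degree at most $g$ have *symbol* $N^a\beta_0$ if there are holomorphic functions $\beta_j$ on $\mathbb D$ such that, for every $M$, locally uniformly,
$$F_g=\Gamma(N-\tfrac12)\,N^a\Big(\alpha(T)^{-N}\sum_{0\le j<M}\beta_j(T)N^{-j}+O\big(N^{-M}\alpha(|T|)^{-N}\big)\Big). \tag{5.1}$$
By Step 0, it makes no difference whether the errors are measured pointwise or in the norms $\|\cdot\|_{g,r}$. Proposition 7 says that $P_g$ has symbol $N^2\alpha^{-2}b_0$. We need two rules.

First, $\partial_T$ multiplies the symbol by $N\kappa/(2T)$. This follows from Cauchy's formula on discs of radius $1/g$.

Second, for a constant $c$, the operator $(5g-c-D)^{-1}$ divides the symbol by $N(5-\kappa)/2$. Indeed $5-\kappa$ has no zeros, so the equation can be solved formally to any order. We truncate this solution to degree $g$ by Step 0. On polynomials of that degree $(5g-c-D)^{-1}$ does not increase the norms, so the error stays small.

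It follows that $H_g$ has symbol
$$\beta=\frac{Tb_0}{4\theta^2}=\frac1{4\pi^{3/2}\theta}\sqrt{\frac A{\theta-\sin\theta\cos\theta}}, \tag{5.2}$$
and that $K_g$ has symbol $N(5-\kappa)\beta/2$.

Since $\frac16\mathcal H_0'-\frac x{18}=\frac{T^3-T^2}{18}$, equations (2.2)–(2.4) give
$$\sum_nL^+a_{g,n}\frac{x^n}{n!}=T^{6-5g}\Big[\frac{\partial_TH_g+K_g}{18}+\frac1{12}\Big(P_{g-1}+\sum_{h=1}^{g-1}K_hK_{g-h}\Big)\Big]. \tag{5.3}$$
Here $P_{g-1}$ has symbol $b_0$. By (4.2), the sum over $h$ has an expansion (5.1) with $a=-1$. The square bracket therefore has symbol
$$\frac N{36}\Big(\frac\kappa T+5-\kappa\Big)\beta. \tag{5.4}$$
Both (5.2) and (5.4) are positive on $[0,1]$.

### 5.2 Saddle point method

**Proposition 8.** *Let $F_g$ have symbol $N^a\beta_0$ with $\beta_0>0$ on $[0,1]$, and let $s\in\{0,1\}$. Then*
$$\partial_x^n\big(T^{s+5-5g}F_g\big)\Big|_{x=0}\simeq\Gamma(N-\tfrac12)\,N^aA^{-N}\Big(\frac{2\theta N}{eA}\Big)^n\,\frac{T^s\beta_0}{\sqrt\Delta},$$
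*where the right side is evaluated at the solution of (1.3).*

Denote this solution by $x_0,T_0$. We prove the proposition in two overlapping regimes, with $\nu_0>0$ small and fixed. On the overlap the coefficients agree, by uniqueness of asymptotic expansions.

#### 5.2.1 Regime 1: $\nu\ge\nu_0/2$

We use Cauchy's formula on the line $x=x_0+iyT_0^2/2$, $y\in\mathbb R$. There $T=T_0\sqrt{1-iy}$ and $|x|\ge x_0$.

All powers of $T$ in $T^{s+5-5g}F_g$ have exponent at most $6-4g$. By Step 0, the range $|y|\ge y_0$ therefore gives an exponentially small relative contribution, for any fixed $y_0>0$.

On $|y|\le y_0$ we insert (5.1), noting that $T^{5-5g}\alpha^{-N}=A^{-N}$. The error is negligible because $A(|T|)\ge A(T_0)$. We are left with integrals of analytic amplitudes against $e^{-N\Psi}$, where
$$\Psi(y)=\frac54\log(1-iy)+\log\frac{\alpha(T_0\sqrt{1-iy})}{\alpha(T_0)}+\nu\log\Big(1+\frac{iyT_0^2}{1-T_0^2}\Big).$$
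Since $\nu T_0^2=(1-T_0^2)(5-\kappa)/4$, this phase is analytic in $(y,T_0)$, including at $T_0=0$. By (3.3),
$$\Psi'(0)=0,\qquad\Psi''(0)=\frac{T_0^4\,\nu\Delta}{4x_0^2}\ge\frac34 .$$
For small $y_0$, Laplace's method gives a uniform expansion in $1/N$, with coefficients analytic in $T_0$. Apart from the factor $\Gamma(N-\frac12)N^a$, its leading term is
$$\frac{n!\,x_0^{-n}}{\sqrt{2\pi n\Delta}}\,A^{-N}T_0^s\beta_0 .$$
We conclude with Stirling's series for $n!$, using that $n/x_0=2\theta N/A$ and that $1/\nu$ is analytic in $T_0$.

#### 5.2.2 Regime 2: $\nu\le\nu_0$

For $n\ge1$ we integrate on the circle $|x|=x_0$. There $|T|\ge T_0$ and $T$ stays in a compact subset of $\mathbb D$, so the error in (5.1) is again negligible. It suffices to expand
$$I_n=e^{-Nf(x_0)}\Big(\frac{Nf'(x_0)}e\Big)^{-n}\partial_x^n\big(e^{Nf}\phi\big)\Big|_{x=0}$$
for a function $\phi$ holomorphic near $0$. We allow complex $\nu$ with $|\nu|\le\nu_0$, and put $N=n/\nu$. Then
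$$I_n=\frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^\pi e^{n\Xi}\,\phi(x_0e^{it})\,dt,\qquad\Xi=\frac{f(x_0e^{it})-f(x_0)}\nu-it .$$
The phase $\Xi$ is holomorphic in $\nu$, has a double zero at $t=0$, and equals $e^{it}-1-it$ at $\nu=0$. So $\operatorname{Re}\Xi\le-ct^2$ if $\nu_0$ is small. Laplace's method gives, uniformly for $n\ge1$ and $|\nu|\le\nu_0$,
$$I_n=\sum_{0\le j<M}\gamma_j(\nu)\,n^{-j}+O(n^{-M}),\qquad\gamma_0=\phi(x_0)\Delta^{-1/2}, \tag{5.5}$$
with $\gamma_j$ holomorphic.

We must turn powers of $1/n$ into powers of $1/N$. By Leibniz's rule,
$$\frac{\partial_x^n(e^{Nf}\phi)|_{x=0}}{e^{Nf(0)}(Nf'(0))^n}=\sum_{l\ge0}\frac{n(n-1)\cdots(n-l+1)}{(Nf'(0))^l}\,[x^l]\Big(e^{N(f(x)-f(0)-xf'(0))}\phi\Big).$$
The last coefficient is a polynomial in $N$ of degree at most $l/2$. The remaining factor in $I_n$ is the exponential of $N$ times a power series in $\nu$ of order at least two. Hence $I_n=\sum_m\Pi_m(n)N^{-m}$ with polynomials $\Pi_m$, and this also holds for $n=0$.

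The coefficient of $\nu^m$ in $I_n$ is thus $\Pi_m(n)n^{-m}$, which contains no power of $n$ below $n^{-m}$. Comparing with (5.5) as $n\to\infty$, we see that $\nu^j$ divides $\gamma_j$, and that the remainder in (5.5) vanishes to order $M$ at $\nu=0$. By the Schwarz lemma the remainder is $O(\nu^Mn^{-M})$. Therefore
$$I_n=\sum_{0\le j<M}\frac{\gamma_j(\nu)}{\nu^j}N^{-j}+O(N^{-M}).$$
The value of $\gamma_j/\nu^j$ at $0$ is $\Pi_j(0)$, so the case $n=0$ is included. This proves Proposition 8. ∎

### 5.3 Asymptotics of the volume and of the dynamical invariants

*Proof of Theorem 1.* Proposition 8 applied to $H_g$ gives
$$a_{g,n}\simeq\Gamma(N-\tfrac12)A^{-N}\Big(\frac{2\theta N}{eA}\Big)^n\frac\beta{\sqrt\Delta}.$$
The functions $1/(2+\nu)$ and $1/(3+2\nu)$ are analytic in $T\in[0,1]$. So Stirling's series gives
$$\frac{(2N+n)!\,\Gamma(N-\frac12)\,(N/e)^n}{(3N+2n-1)!}\simeq\sqrt{2\pi(2+\nu)(3+2\nu)}\;\frac{(2+\nu)^{2N+n}}{(3+2\nu)^{3N+2n}} .$$
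With (2.1) and (5.2), this is (1.4).

Next apply Proposition 8 to (5.3), with $s=1$, and divide by $a_{g,n}$. By (5.4),
$$L^+\simeq\frac N{36}\big(\kappa+(5-\kappa)T\big). \tag{5.6}$$
This is (1.5), because $(5-\kappa)(1-T)=4\nu T^2/(1+T)$. Formula (1.6) follows from (2.3). At $n=0$, (2.2) gives $4\pi^2c_{\rm area}\to b_0(1)/\beta(1)=\pi^2$, so $s_0(1)=1/4$. ∎

### 5.4 Range of validity of the large genus formulas

*Proof of Corollary 2.* Write (1.4) as
$$\operatorname{Vol}\mathcal Q_{g,n}/V^0_{g,n}\simeq k(\nu)\,e^{N\Phi(\nu)}. \tag{5.7}$$
The functions $k$ and $\Phi$ are analytic on $[0,\infty)$, and $k=O(1+\nu)$ because $\beta$ is bounded and $\Delta\ge1$. At $\nu=0$ we have $\theta=\pi/2$ and $A=\pi^3/24$, so $k(0)=1$ and $\Phi(0)=0$.

Put $t=\cot\theta$. Using (3.3), we find
$$e^{\Phi'(\nu)}=\frac3{16}\cdot\frac{2\pi^2\theta(2+\nu)}{A(3+2\nu)^2}=\frac{\pi^2(1+\frac32t^2)}{4\,(t+\theta(1+t^2))^2}.$$
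Near $\nu=0$ this equals $1-t^2/2+O(t^3)$, and $t\sim\pi\nu/12$. Hence
$$\Phi(\nu)=-\frac{\pi^2\nu^3}{864}+O(\nu^4). \tag{5.8}$$
This proves statement 1 for finite $s$.

For $s=\infty$, consider
$$\psi(t)=\theta+\frac t{1+t^2}-\frac{\pi\sqrt{1+3t^2/2}}{2(1+t^2)} .$$
It vanishes at $t=0$ and at $t=\infty$. Its derivative has the sign of $\pi^2+(6\pi^2-64)t^2+(9\pi^2-96)t^4$, which changes once, from positive to negative. So $\psi>0$, which means $\Phi'<0$ for $\nu>0$. Moreover $e^{\Phi'}\to3\pi^2/32<1$ as $\nu\to\infty$. Thus $\Phi\le-c\min(\nu,\nu^3)$, and (5.7) tends to $0$.

Statement 2 follows from (1.6), since $1-T$ increases with $\nu$ and $1-T\sim\pi^2\nu/24$ as $\nu\to0$. Statement 3 follows from (5.6), since $\kappa\sim T/7$ and $T^2\sim5/(4\nu)$ as $\nu\to\infty$. ∎

*Proof of Corollary 3.* Near $\nu=0$, $T$ is analytic in $\nu$. Expand (1.6) and (5.7) in powers of $\nu=n/(2g-2)$, using (5.8). This gives expansions in $1/g$ whose coefficients are polynomials in $n$. Appendix B shows that these polynomials are defined over $\mathbb Q[\pi^2]$. ∎

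## 6 Conclusion

Theorem 1 and the fixed genus results of [CMS] together give the asymptotics of the volume, the area Siegel–Veech constant and the sum of Lyapunov exponents of $\mathcal Q_{g,n}$ along every sequence with $g+n\to\infty$. The only constant taken from outside is the Stokes constant of the (3,2) model in (4.1). Carried from $T=0$ to $T=1$, it becomes the factor $4/\pi$ of (1.1), so we also obtain an independent proof of Aggarwal's volume formula.

We have treated only the principal strata. An extension to zeros of higher order would require a substitute for the positive recursion (2.5).

## Appendix A. Proof of Lemma 4

Let $\zeta=\theta^2$, with $|\zeta|\le4$. Lambert's continued fraction reads
$$T=\zeta q_0,\qquad q_j=\frac1{2j+3-\zeta q_{j+1}} .$$
Downward induction on the convergents gives $|q_j|\le1/(2j+2)$. It follows that $\operatorname{Re}q_j>0$, and that
$$\tfrac3{17}\le|q_1|\le\tfrac3{13},\qquad|q_0|\ge\tfrac{13}{51}.$$
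So $T$ has a single, simple zero in $|\zeta|\le4$, and $|T|\ge52/51$ on the boundary. By Rouché's theorem, $T$ has a holomorphic inverse $\zeta(T)$ on $\mathbb D$. This inverse is real on the real axis and preserves the upper half plane.

Put $G=(T-\zeta/3)/T^2=q_1/(3q_0)$. Then $|G|\le51/169$, and
$$\alpha=q_0^{-1/2}(1-G),\qquad\kappa=5-\frac4{1-G},\qquad G=\frac15-\frac{4T}{175}+O(T^2).$$
Also $G>0$ on the real axis. This proves everything except the monotonicity of $\kappa$ and the last inequality. Both follow once we show that $\operatorname{Im}\kappa>0$ when $\operatorname{Im}T>0$. Indeed, this gives $\kappa'\ge0$ on the real axis, and $\partial_t\log|\alpha(re^{it})|=\frac12\operatorname{Im}\kappa$.

Let $y=\operatorname{Im}\zeta>0$ and $d_j=\operatorname{Im}(\zeta q_j)/y$. The recursion gives
$$\operatorname{Im}q_j=y\,|q_j|^2d_{j+1},\qquad d_j=|q_j|^2\big(2j+3+|\zeta q_{j+1}|^2d_{j+2}\big).$$
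By downward induction, all $d_j$ are nonnegative, and $d_j\le1/5$ for $j\ge2$. Also $d_1\ge5|q_1|^2$. Hence
$$\sin\arg q_0=y|q_0|d_1\ge\tfrac{65}{289}\,y|q_1|>y|q_1|d_2=\sin\arg q_1\ge0 .$$
So $\operatorname{Im}G<0$, which means $\operatorname{Im}\kappa>0$. ∎

## Appendix B. The coefficients at fixed $n$

The operator $(\epsilon\partial_x)^2$ raises the order in $T$ on $\mathcal A((T))$. We may therefore apply $\delta$ to (2.7) term by term:
$$\cos(\epsilon\partial_x/2)\,W=(\mathsf Su)\,\mathsf SW. \tag{B.1}$$
For an even entire function $F$, the coefficient of each $e_j$ in $F(\epsilon\partial_x)W$ is a finite combination of derivatives $F^{(l)}(2\theta)$, with coefficients independent of $F$. By Proposition 6, (B.1) is thus a sequence of analytic identities. They remain valid near $x=0$. There $2\theta$ is near $\pi$, and we may expand $F$ at $\pi$.

Let $\Lambda=\mathbb Q[\pi^2]$, and substitute
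$$x=\pi^2X,\qquad\epsilon=\pi^3\eta,\qquad p=\eta\partial_X,\qquad W=e^{X/\eta}Z .$$
The series $u$ lies in $\mathbb Q[[x,\epsilon^2]]$ and has no constant term. So $u/\pi^2$ and $\mathsf Su/\pi^2$ lie in $\Lambda[[X,\eta]]$ and have no constant term. Equation (B.1) becomes
$$\frac{\sin(\pi p/2)}{\pi/2}\,Z=-\frac{4\,\mathsf Su}{\pi^2}\cdot\frac{\cos(\pi p/2)}{1+p}\,Z. \tag{B.2}$$

The series $\chi=pZ/Z\in\mathbb C[[X,\eta]]$ has no constant term, and $p^mZ/Z=(p+\chi)^m1$. Give $X$ weight $1$ and $\eta$ weight $2$, so that $p+\chi$ raises the weight. Then (B.2) expresses each homogeneous part of $\chi$ through the parts of lower weight, with coefficients in $\Lambda$. Hence $\chi\in\Lambda[[X,\eta]]$.

In the same variables, (4.4) reads
$$2\eta^2W_\eta=\tfrac1{12}p^3W+\frac{u-2x}{\pi^2}\,pW+\eta(u_x+1)W .$$
So $\eta^2\partial_\eta\log W\in\Lambda[[X,\eta]]$. It follows that
$$\partial_x^mW\big|_{x=0}\in C\,(\pi^2\eta)^{-m}\,\eta^{1/2}e^{-1/(24\eta)}\,\big(1+\eta\Lambda[[\eta]]\big),$$
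with $C$ independent of $m$.

The expansion of Proposition 7 can be differentiated, by Cauchy's formula on discs of radius $1/g$. Taking $m=n-2$, we get for fixed $n\ge2$
$$a_{g,n}\sim C'\Big(\frac{24}{\pi^3}\Big)^{2g}\Big(\frac{24}{\pi^2}\Big)^n\,\Gamma(2g+n-\tfrac52)\Big(1+\sum_{j\ge1}\frac{\xi_{n,j}}{g^j}\Big),\qquad\xi_{n,j}\in\Lambda. \tag{B.3}$$
Stirling's series has rational coefficients. By (2.1), the polynomials in the expansion of $\operatorname{Vol}\mathcal Q_{g,n}/V^0_{g,n}$ therefore take values in $\Lambda$ at all integers $n\ge2$. By interpolation they lie in $\Lambda[n]$. In particular (B.3) also holds for $n=0,1$.

Finally, insert (B.3) in (2.2). By (4.2), to any given order $c_{\rm area}$ is a finite rational combination of ratios $a_{g-h,n+2-m}/(\pi^2a_{g,n})$ with $3h+m\ge3$. Each ratio expands in $\pi^{6h+2m-6}\Lambda[[1/g]]$. Interpolation in $n$ completes the proof of Corollary 3. ∎

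## References

[ABC+] J. E. Andersen, G. Borot, S. Charbonnier, V. Delecroix, A. Giacchetto, D. Lewański, C. Wheeler, *Topological recursion for Masur–Veech volumes*, J. London Math. Soc. 107 (2023).

[ADGZZ] A. Aggarwal, V. Delecroix, É. Goujard, P. Zograf, A. Zorich, *Conjectural large genus asymptotics of Masur–Veech volumes and of area Siegel–Veech constants of strata of quadratic differentials*, Arnold Math. J. 6 (2020).

[Ag] A. Aggarwal, *Large genus asymptotics for intersection numbers and principal strata volumes of quadratic differentials*, Invent. Math. 226 (2021).

[Be] E. A. Bender, *An asymptotic expansion for the coefficients of some formal power series*, J. London Math. Soc. 9 (1975).

[Bo] M. Borinsky, *Generating asymptotics for factorially divergent sequences*, Electron. J. Combin. 25 (2018).

[CED] S. Charbonnier, B. Eynard, F. David, *Large Strebel graphs and (3,2) Liouville CFT*, arXiv:1709.02709.

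[CMS] D. Chen, M. Möller, A. Sauvaget, *Masur–Veech volumes and intersection theory: the principal strata of quadratic differentials*, with an appendix by G. Borot, A. Giacchetto, D. Lewański, Duke Math. J. 172 (2023).

[DGZZ] V. Delecroix, É. Goujard, P. Zograf, A. Zorich, *Masur–Veech volumes, frequencies of simple closed geodesics, and intersection numbers of moduli spaces of curves*, Duke Math. J. 170 (2021).

[EFLW] A. Elvey Price, W. Fang, B. Louf, M. Wallner, *Bivariate asymptotics via random walks: application to large genus maps*, preprint (2025).

[EKZ] A. Eskin, M. Kontsevich, A. Zorich, *Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichmüller geodesic flow*, Publ. Math. IHÉS 120 (2014).

[FP] C. Faber, R. Pandharipande, *Hodge integrals and Gromov–Witten theory*, Invent. Math. 139 (2000).

[GIKM] S. Garoufalidis, A. Its, A. Kapaev, M. Mariño, *Asymptotics of the instantons of Painlevé I*, Int. Math. Res. Not. (2012).

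[Go] É. Goujard, *Siegel–Veech constants for strata of moduli spaces of quadratic differentials*, Geom. Funct. Anal. 25 (2015).

[GYZ] J. Guo, D. Yang, D. Zagier, *On uniform large genus asymptotics of Witten's intersection numbers*, arXiv:2603.15233.

[Kap] A. Kapaev, *Quasi-linear Stokes phenomenon for the Painlevé first equation*, J. Phys. A 37 (2004).

[Kaz] M. Kazarian, *Recursion for Masur–Veech volumes of moduli spaces of quadratic differentials*, J. Inst. Math. Jussieu 21 (2022).

[Ko] M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Comm. Math. Phys. 147 (1992).

[MSW] M. Mariño, R. Schiappa, M. Weiss, *Nonperturbative effects and the large-order behavior of matrix models and topological strings*, Commun. Number Theory Phys. 2 (2008).

[RZ] K. Rafi, A. Zorich, *Asymptotics of Masur–Veech volume of strata of quadratic differentials with many simple poles*, arXiv:2610.28963.

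[WLQ+] Q. Wang, Z. Li, B. Qiu, S. Wang, Y. Zhong, K. Chen, R. Xia, *Uniform large-genus asymptotics of Weil–Petersson volumes*, arXiv:2610.35492.

[YZZ] D. Yang, D. Zagier, Y. Zhang, *Masur–Veech volumes of quadratic differentials and their asymptotics*, J. Geom. Phys. 158 (2020).
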